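\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\patch}{\mathrm{patch}}
\newcommand{\Prd}{\mathrm{Pr}^L_{dual}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
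\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oE}{\overline{E}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Algebraic $K$-theory of coherent spaces with group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner showed that finitary localizing invariants do not distinguish sheaves on a locally coherent, or stably locally compact, space $X$ from sheaves on its patch space. We prove the same for equivariant sheaves under an arbitrary discrete group, provided that $X$ has no chain of specializations of order type $\ZZ$. No larger class of spaces that is closed under patch-closed subspaces has this property. For $\THH$ of a locally coherent space, the exact condition is that all orbits be antichains. For $K$-theory this is not enough, as we show by a free action of $\ZZ$. As an application, scissors congruence $K$-theory is identified with $\THH$ of a category of equivariant sheaves.
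\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Efimov \cite{Efi24} extended localizing invariants to dualizable $\infty$-categories, and computed the finitary ones on sheaves over a locally compact Hausdorff space. Lehner carried out the computation for \emph{locally coherent spaces}, the Stone duals of distributive lattices with a least element.

\begin{theorem}[\cite{Leh25}, Theorems 6.1 and 6.2]\label{lehner}
Let $X$ be a locally coherent space with lattice of compact opens $D$. For every dualizable $\infty$-category $\cC$ and every finitary localizing invariant $F$ there are natural equivalences
$$F(\Sh(X,\cC))\simeq F(\Sh(X^{\patch},\cC))\simeq \cM(D)\otimes F(\cC).$$
\end{theorem}

Here $X^{\patch}$ carries the patch (or constructible) topology, and $\cM(D)$ is a functorial Moore spectrum for the target of the universal valuation on $D$. In \cite{Leh26} the first equivalence was extended to all stably locally compact spaces.

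We extend these results from spaces to quotients of spaces by discrete groups. Naturality in Theorem \ref{lehner} only controls homotopy orbits formed \emph{after} applying $F$. What happens for equivariant sheaves is asked, for spaces of polytopes, in \cite[Section 7.1]{Leh25}.

\begin{definition}
Let $X$ be stably locally compact. Write $x\leq y$ if $y$ lies in the closure of $x$. A \emph{$\ZZ$-chain} in $X$ is a sequence $\cdots<x_{-1}<x_0<x_1<\cdots$. If a discrete group $G$ acts on $X$ and on a dualizable $\infty$-category $\cC$, the $\infty$-category of equivariant sheaves is
$$\Sh_G(X,\cC)=\Sh(X,\cC)^{hG}\simeq\Sh(X,\cC)_{hG}.$$
Pullback along $X^{\patch}\to X$ induces the \emph{comparison map}
$$F(\Sh_G(X,\cC))\longrightarrow F(\Sh_G(X^{\patch},\cC)).$$
\end{definition}

Our main theorem applies to the actions that we call \emph{wandering} (Definition \ref{defwandering}).

\begin{theorem}[See Theorem \ref{main}]\label{intromain}
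For a wandering action of a discrete group $G$ on a stably locally compact space $X$, the comparison map is an equivalence for all $\cC$ and all finitary localizing invariants $F$. The action is wandering in each of the following cases:
\begin{enumerate}
\item $X$ has no $\ZZ$-chain, and $G$ is arbitrary.
\item $G$ is finite, and $X$ is arbitrary.
\end{enumerate}
\end{theorem}

Case (1) includes all spaces of finite Krull dimension. For $G=1$ we obtain a new proof of the comparison theorems of \cite{Leh25,Leh26}. The proof uses no isomorphism conjecture for $G$. The class of spaces in (1) is optimal.

\begin{theorem}[See Corollary \ref{sharp}]
A stably locally compact space $X$ has no $\ZZ$-chain if and only if the comparison map is an equivalence for every group action on every patch-closed subspace of $X$, and all $\cC$ and $F$.
\end{theorem}

For free actions we obtain the equivariant form of Lehner's formula.

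\begin{theorem}[See Theorem \ref{formula}]\label{introformula}
Let $G$ act freely on a locally coherent space $X$ with lattice of compact opens $D$, and trivially on $\cC$. Then
$$F(\Sh_G(X,\cC))\simeq\cM(D)_{hG}\otimes F(\cC)$$
if $F=\THH$, or if the action is wandering and $G$ satisfies the Farrell--Jones conjecture for $F$.
\end{theorem}

For a single action, the evident obstruction to the comparison is a point with $x<gx$. It is the only obstruction that $\THH$ can see.

\begin{theorem}[See Theorem \ref{thh}]
Let $G$ act on a locally coherent space $X$. The comparison map for $\THH$ is an equivalence for all $\cC$ if and only if every orbit is an antichain.
\end{theorem}

One would like the same criterion to hold for all $F$. This is false, already for free actions of $\ZZ$.

\begin{theorem}[See Theorem \ref{counter}]
There is a coherent space $X$ with a free action of $\ZZ$ for which the comparison map on $K_1$, with $\cC=D(\ZZ[\varepsilon]/\varepsilon^2)$, is not injective.
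\end{theorem}

\begin{remark}
We do not obtain a necessary and sufficient condition on a single action for the comparison to hold for all $F$. In particular, we do not claim that such an action must be wandering.
\end{remark}

\subsection{Motivation}

Theorem \ref{lehner} is proved by exhausting $D$ by finite sublattices, each of which gives a semiorthogonal decomposition. An infinite group need not preserve any such structure.

\begin{example}
Let $A\subset\mathbb R/\ZZ$ be the set of dyadic points and $B$ the set of the other rational points. Let $D$ be the lattice of finite unions of oriented open arcs $(a,b)$ with $a\in A$ and $b\in B$. Its Stone dual $X$ is the circle with every rational point replaced by two comparable points, and has Krull dimension one. Thompson's group $T$ acts on $X$. Every nonempty constructible set contains the preimage of an arc, so the action on $X^{\patch}$ is minimal. Thus $X$ has no nontrivial invariant stratification. Theorem \ref{intromain} applies nonetheless.
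\end{example}

Our substitute for a stratification has two parts. We embed $X$ in its space of probability measures, where convexity makes the comparison functor fully faithful. The quotient is then governed by a monad whose kernel lives on the strict order relation. We kill this monad by attaching equivariant cells. The error made at each step is a monad of the same kind on a space of longer chains, and the wandering condition forces these errors to vanish.

\subsection{Earlier work}

Equivariant sheaves on locally compact Hausdorff spaces are studied by Arnone--Mukherjee--Nikolaus \cite{AMN26}. The nearest analogues of Theorem \ref{intromain} for infinite groups are the discretisation theorems for actions on spectra of semilattices. Cuntz--Echterhoff--Li \cite{CEL13} derive them in operator $K$-theory from the Baum--Connes conjecture. Corti\~nas--Li \cite{CL26} prove them for several families of Steinberg algebras, and observe that Nil-terms obstruct them in algebraic $K$-theory.

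Several of our tools are adapted from other settings. Lemma \ref{convex} is a version of the results of Kashiwara--Schapira on the $\gamma$-topology \cite[Section 3.5]{KS90}. Lemma \ref{cell} is inspired by the work of Land--Tamme on pushouts \cite{LT23}, and by the cyclic invariance of $K$-theory with coefficients (compare \cite{HNS24}). The proof of Theorem \ref{formula} uses Putnam's orbit breaking \cite{Put89}, and reduces the infinite dihedral group to $\ZZ$ in the spirit of \cite{DKR11}. The use of the $\ZZ/p$-index of periodic points to build pathological free actions, on which Section \ref{seccounter} rests, is due to Tsukamoto--Tsutaya--Yoshinaga \cite{TTY22}; see also \cite{ST21}.

\section{Stably compact spaces via ordered spaces}

\subsection{Generalities on sheaves}

A \emph{pospace} is a locally compact Hausdorff space with a closed partial order. For a compact pospace $W$, let $W^{\downarrow}$ be $W$ with the topology of open down-sets. This construction identifies compact pospaces and continuous monotone maps with stably compact spaces and perfect maps, and its inverse is the patch construction \cite[VI.6]{GHK03}. The compact saturated subsets of $W^\downarrow$ are the closed down-sets of $W$, and its closed subsets are the closed up-sets. Monotone sequences in $W$ converge.

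If $X$ is stably locally compact, we adjoin a point $\infty$ whose only neighbourhood is the whole space. The resulting space $X^+$ is stably compact with greatest element $\infty$, and $X^{\patch}=(X^+)^{\patch}\setminus\{\infty\}$.

We write $\Sh(X)$ for sheaves of spectra, which are not assumed hypercomplete. For $A$ locally closed, $\bS_A$ is the constant sheaf on $A$ extended by zero. We use the following standard facts about a stably compact space $X$; see \cite[Section 4]{Aok25} and \cite{Leh26}.
\begin{itemize}
\item $\Sh(X)$ is dualizable. If $f$ is perfect, then $f_*$ preserves colimits. If $f$ is the inclusion of a patch-closed subspace, then $f_*$ is fully faithful.
\item For $S$ compact saturated, the global sections $\Gamma(S,\cF)$ of $\cF|_S$ agree with $\colim_{U\supset S}\cF(U)$. They satisfy Mayer--Vietoris in $S$. We have $\cF(U)\simeq\lim_{S\subset U}\Gamma(S,\cF)$, and $\Gamma(S,f_*\cF)\simeq\Gamma(f^{-1}S,\cF)$ for perfect $f$.
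\end{itemize}
Consequently, equivalences of sheaves can be tested on any collection of compact saturated sets that is closed under binary intersections and contains a neighbourhood basis of each point. Indeed, the finite unions of members contained in $U$ are cofinal among the compact saturated subsets of $U$.

Let $Z$ be locally compact Hausdorff. A colimit preserving functor $\Psi:\Sh(Z)\to\Sh(Y)$ is the same as its \emph{kernel} $(\id\otimes\Psi)(\bS_\Delta)\in\Sh(Z\times Y)$. If $Y$ is also locally compact Hausdorff, the kernel $k$ gives the functor $\mathrm{pr}_{2!}(k\otimes\mathrm{pr}_1^*-)$, and composition is convolution. We use the six operations as in \cite{Vol21}.

\subsection{Convex orders}

In this subsection $W$ is a compact convex subset of a Hausdorff locally convex space, with a partial order whose graph $R\subset W\times W$ is closed and convex. Let $\pi:W\to W^{\downarrow}$ be the identity map.

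\begin{lemma}\label{convex}
The functor $\pi^*$ is fully faithful. The kernel of $\pi_*$ is $\bS_R\in\Sh(W\times W^\downarrow)$, and the counit $\pi^*\pi_*\to\id$ is given on kernels by the restriction $\bS_R\to\bS_\Delta$.
\end{lemma}

\begin{proof}
Closed convex down-sets contain a neighbourhood basis of each point $x$ of $W^\downarrow$. Indeed, if $U$ is an open down-set containing $x$, choose a compact convex neighbourhood $N\subset U$ of the compact convex set ${\downarrow}x$ in $W$. Then ${\downarrow}N\subset U$ contains the open down-set $W\setminus{\uparrow}(W\setminus\mathrm{int}\,N)$, which contains $x$.

If $C$ is a closed up-set and $y\notin C$, then $C$ is covered by finitely many sets ${\uparrow}N$ with $N$ compact, convex and disjoint from ${\downarrow}y$. Hence $C$ is a filtered intersection of finite unions of closed convex up-sets. It follows that the sheaves $\bS_C$, for $C$ a closed convex up-set, generate $\Sh(W^\downarrow)$ as a localizing subcategory.

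Since $\pi_*$ preserves colimits, it suffices to test the unit $\id\to\pi_*\pi^*$ on such an $\bS_C$, over a closed convex down-set $S$. There it is the map
$$\Gamma((S\cap C)^\downarrow,\bS)\to\Gamma(S\cap C,\bS).$$
Either both spaces are empty, or both are contractible, because a linear contraction is monotone. This proves the first claim.

The kernel of $\pi_*$ is $\gamma_*\bS$, where $\gamma:W\to W\times W^\downarrow$ is the graph of $\pi$. As $\gamma$ lands in the closed set $R$, there is a map $\bS_R\to\gamma_*\bS$, adjoint to the restriction $\bS_R\to\bS_\Delta$ on $W\times W$. We test it on $N\times S$, with $N$ compact convex and $S$ as above. There it is
$$\Gamma(R\cap(N\times S),\bS)\to\Gamma(N\cap S,\bS).$$
Both sets are convex. Since $S$ is a down-set, one is empty exactly when the other is. So the map is an equivalence.
\end{proof}

For a pospace $Z$ we write $I(Z)=\{(z,z')\mid z<z'\}$. This is a locally closed subset of $Z\times Z$.

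\begin{proposition}\label{quotient}
Let $A\subset W$ be closed, $Z=W\setminus A$, and $\cK_A=\ker(\Sh(W^\downarrow)\to\Sh(A^\downarrow))$. Then $\pi^*$ induces an exact sequence of dualizable $\infty$-categories
$$\cK_A\to\Sh(Z)\to\Mod_Q(\Sh(Z)),$$
where $Q$ is an idempotent monad whose kernel is extended by zero from $I(Z)$.
\end{proposition}

\begin{proof}
Let $i:A^\downarrow\to W^\downarrow$ and $j:Z\to W$ be the inclusions. By Lemma \ref{convex}, $\pi^*$ embeds $\cK_A$ fully faithfully in $j_!\Sh(Z)$. The right adjoint is $\fib(\id\to i_*i^*)\circ\pi_*j_!$, which preserves colimits. This gives the exact sequence, with $Q$ the cofiber of the counit.

Let $k\in\Sh(W\times W)$ be the kernel of $\pi^*i_*i^*\pi_*$. On kernels, the counit is the restriction to $Z\times Z$ of
$$\fib(\bS_R\to k)\to\bS_R\to\bS_\Delta.$$
So the kernel of $Q$ is an extension of $\Sigma\bS_{I(Z)}$ by $k|_{Z\times Z}$. Now $k$ is the pullback of $(\id\times i)_*\bS_{R\cap(W\times A)}$. This sheaf vanishes outside
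$$\{(w,w')\mid w\leq a\leq w'\text{ for some }a\in A\},$$
which is closed in $W\times W^\downarrow$ and meets $Z\times Z$ inside $I(Z)$.
\end{proof}

Every compact pospace $Y$ embeds in a convex one by means of the stochastic order (compare \cite{Str65}). Let $N_m(Y)$ be the compact space of \emph{chains} $y_0\leq\dots\leq y_m$. Let $\Prob(Y)$ be the space of Radon probability measures with the weak topology. A \emph{coupling} of $\mu_0,\dots,\mu_m\in\Prob(Y)$ is an element of $\Prob(N_m(Y))$ with these marginals. Put $\mu_0\leq\mu_1$ if they have a coupling.

\begin{lemma}\label{prob}
This is a closed convex partial order on $\Prob(Y)$, and every chain in $\Prob(Y)$ has a coupling. The Dirac measures form a closed subspace isomorphic to $Y$ as a pospace.
\end{lemma}

\begin{proof}
Let $A\to B\leftarrow A'$ be maps of compact Hausdorff spaces, and let $\alpha\in\Prob(A)$ and $\alpha'\in\Prob(A')$ have the same image $\beta$. For a finite Borel partition $(B_i)$ of $B$, form
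$$\sum_{\beta(B_i)>0}\beta(B_i)^{-1}\,\alpha|_{B_i}\otimes\alpha'|_{B_i},$$
where we restrict to the preimages of $B_i$. A cluster point of these measures under refinement is supported on $A\times_BA'$ and has marginals $\alpha$ and $\alpha'$. So couplings can be glued, which gives transitivity and couplings for all chains.

If $\mu\leq\nu\leq\mu$, then $\mu$ and $\nu$ agree on continuous monotone functions. Differences of such functions form an algebra, which separates points by Nachbin's theorem. Hence $\mu=\nu$. The other claims are clear.
\end{proof}

\subsection{Wandering actions}

Let a discrete group $G$ act on a compact pospace $Y$. For $O\subset N_m(Y)$, let $O*O\subset N_{2m+1}(Y)$ be the set of chains whose first and second halves both lie in $O$.

\begin{definition}\label{defwandering}
A \emph{family} in $Y$ is a sequence $\Theta$ of closed invariant subsets $\Theta_m\subset N_m(Y)$ that is stable under deleting and repeating entries. It is \emph{recurrent} if it contains a nonconstant chain and, whenever an invariant open set $O\subset N_m(Y)$ meets $\Theta$, so does $O*O$. The action is \emph{wandering} if there is no recurrent family. An action on a stably locally compact space $X$ is \emph{wandering} if the action on $(X^+)^{\patch}$ is.
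\end{definition}

By iteration, a recurrent family that meets $O$ contains, for every $n$, a concatenation of $n$ chains from $O$.

\begin{lemma}\label{criterion}
If the action on $Y$ is not wandering, there are a compact set $S\subset I(Y)$ and pairs $(x_n,y_n)\in G\cdot S$, for $n\in\ZZ$, with $y_n\leq x_{n+1}$. In particular, the action is wandering if $Y$ has no $\ZZ$-chain or if $G$ is finite.
\end{lemma}

\begin{proof}
Let $\Theta$ be recurrent. Choose an open set $O_0\subset N_1(Y)$ that meets $\Theta$ and whose closure $S$ lies in $I(Y)$. Suppose that an open set $O_k$ meeting $\Theta$ has been chosen. Then $\Theta$ contains a concatenation of three chains from $G\cdot O_k$. After translating, they lie in $gO_k$, $O_k$ and $g'O_k$ for some $g,g'\in G$. Let $O_{k+1}$ be the open set of all chains whose thirds lie in these three sets.

Taking the middle third maps $\overline{O_{k+1}}$ to $\overline{O_k}$, and each element of $\overline{O_k}$ is a concatenation of $3^k$ elements of $G\cdot S$. The inverse limit of these nonempty compact sets is nonempty, and any of its points gives the required pairs.

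The $x_n$ form a $\ZZ$-chain. Moreover $(x_n,y_n)$ converges to a point of the diagonal, which is impossible if $G\cdot S$ is compact.
\end{proof}

The space $\Prob(Y)$ contains $\ZZ$-chains as soon as the order on $Y$ is nontrivial. The point of Definition \ref{defwandering} is that it passes to measures, by a form of Poincar\'e recurrence.

\begin{proposition}\label{transfer}
If the action on $Y$ is wandering, then so is the action on $\Prob(Y)$.
\end{proposition}

\begin{proof}
Let $\Theta$ be a recurrent family in $\Prob(Y)$. Say that a family $\Omega$ in $Y$ \emph{carries} $\Theta$ if every chain in $\Theta$ has a coupling supported on $\Omega$. The family of all chains does so, by Lemma \ref{prob}. By compactness the property passes to nested intersections. Hence there is a minimal $\Omega$ that carries $\Theta$. It contains a nonconstant chain because $\Theta$ does. We show that $\Omega$ is recurrent.

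Let $O\subset N_m(Y)$ be an invariant open set meeting $\Omega$. Let $O'_r\subset N_r(Y)$ be the invariant open set of chains from which an element of $O$ can be obtained by deleting and repeating entries. The sets $\Omega_r\setminus O'_r$ form a strictly smaller family. So there are $r$ and $\theta\in\Theta_r$ such that $\nu(O'_r)>0$ for every coupling $\nu$ of $\theta$ supported on $\Omega$.

For $\epsilon>0$ let $C_\epsilon\subset N_r(\Prob(Y))$ be the set of chains that have a coupling $\nu$ supported on $\Omega$ with $\nu(O'_r)\leq\epsilon$. Such measures $\nu$ form a compact set. So $C_\epsilon$ is closed and invariant, and $\theta\notin C_\epsilon$ for some $\epsilon$.

By recurrence, $\Theta$ contains a concatenation of $n>1/\epsilon$ chains that lie outside $C_\epsilon$. Choose a coupling of it supported on $\Omega$. For each $i\leq n$, the event that the $i$-th block lies in $O'_r$ has probability greater than $\epsilon$. Two of these events therefore have a common point in $\Omega$. From it we obtain an element of $\Omega\cap(O*O)$ by deleting and repeating entries.
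\end{proof}

\section{Monads on dualizable $\infty$-categories}

\subsection{Localizing invariants of $G$-categories}

Let $\Prd$ be the $\infty$-category of dualizable stable $\infty$-categories and strongly continuous functors. A \emph{$G$-category} is an object of $\Fun(BG,\Prd)$. Throughout this section, $E$ is a functor from $G$-categories to a cocomplete stable $\infty$-category. We assume that it preserves filtered colimits and sends exact sequences to cofiber sequences. The example to keep in mind is
\begin{equation}\label{defE}
E(\cA)=F((\cA\otimes\cC)_{hG}),
\end{equation}
for a $G$-category $\cC$ and a finitary localizing invariant $F$. It qualifies because $(-\otimes\cC)_{hG}$ preserves colimits and adjunctions with invertible unit.

By a \emph{monad} on a $G$-category $\cB$ we mean an algebra in $\Fun^L(\cB,\cB)^{hG}$. Its modules form a $G$-category, and we put
$$\oE(T)=\cofib\big(E(\cB)\to E(\Mod_T(\cB))\big).$$
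The functor $\oE$ preserves filtered colimits of monads.

We use a standard consequence of the Barr--Beck--Lurie theorem. Let $L:\cB\to\cD$ be a functor to a presentable stable $\infty$-category, with a colimit preserving right adjoint $L^R$. Then $\Mod_{L^RL}(\cB)\to\cD$ is fully faithful and strongly continuous, and its right orthogonal is $\ker L^R$.

\subsection{Attaching cells}

Let $T$ be a monad on $\cB$, and let $f:M\to T$ be a map in $\Fun^L(\cB,\cB)^{hG}$. Let $T/f$ be the pushout of monads
$$T\xleftarrow{\ f\ }\Free(M)\xrightarrow{\ 0\ }\id.$$
A $T/f$-module is a $T$-module $x$ together with a nullhomotopy of the composite $f_x:Mx\to Tx\to x$.

\begin{lemma}\label{cell}
Suppose that $M=UV$, where $V:\cB\to\cB'$ and $U:\cB'\to\cB$ are equivariant colimit preserving functors between $G$-categories. Then there are an augmented monad $T'$ on $\cB'$, with augmentation ideal $VTU$, and a cofiber sequence
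$$\oE(T')\to\oE(T)\to\oE(T/f).$$
\end{lemma}

\begin{proof}
Let $\cD_0$ be the $\infty$-category of triples $d=(x,y,\alpha)$ with $x\in\Mod_T(\cB)$, $y\in\cB'$ and $\alpha:Vx\to y$. Put $\rho(d)=\cofib(\alpha)$. Let $\cD$ be the $\infty$-category of such triples together with an extension $\beta:Uy\to x$ of $f_x$ along $U\alpha$. It is presentable and stable, and $G$ acts on it. The extension amounts to a nullhomotopy of $\Sigma^{-1}U\rho(d)\to UVx\to x$. So there are fiber sequences of mapping spectra
\begin{equation}\label{homs}
\hom_{\cD}(d,d')\to\hom_{\cD_0}(d,d')\to\hom_{\cB}(U\rho(d),x').
\end{equation}

The functors $d\mapsto x$ and $d\mapsto y$ preserve colimits and are jointly conservative. We claim that their left adjoints are
$$L_1(x)=(x,\,Vx,\,\id,\,f_x),\qquad L_2(y)=(TUy,\ y\oplus VTUy,\ \mathrm{incl},\ (\eta,f_{TUy})),$$
where $\eta$ is the unit of $T$. For $d=L_1(x)$, the third term of \eqref{homs} vanishes and the second is $\hom_T(x,x')$. For $d=L_2(y)$, the second term is $\hom_T(TUy,x')\oplus\hom(y,y')$. Its first summand maps to the third term by restriction along $\eta$, which is an equivalence. This proves the claim. In particular $\cD$ is the category of modules over a monad on $\Mod_T(\cB)\times\cB'$, so it is a $G$-category.

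The functor $L_1$ is fully faithful with image $\ker\rho$. The functor $\rho$ has the fully faithful, colimit preserving right adjoint $y\mapsto(0,y,0,0)$. Let $T'$ be the monad associated with $L_2$. The objects of $\cD$ with $y=0$ are exactly the $T/f$-modules. We obtain two exact sequences of $G$-categories:
$$\Mod_T(\cB)\xrightarrow{L_1}\cD\xrightarrow{\rho}\cB',\qquad\quad\Mod_{T'}(\cB')\to\cD\to\Mod_{T/f}(\cB).$$
The equivalence $\rho L_2\simeq\id$ augments $T'$, with ideal $VTU$. The composite $\Mod_T(\cB)\to\Mod_{T/f}(\cB)$ is extension of scalars, as one sees on right adjoints.

Now compute the cofiber of $E(\Mod_T(\cB))\oplus E(\Mod_{T'}(\cB'))\to E(\cD)$ from each of the two sequences. This gives
$$\cofib\big(\oE(T)\to\oE(T/f)\big)\simeq\cofib\big(E(\Mod_{T'}(\cB'))\to E(\cB')\big)\simeq\Sigma\oE(T').\qedhere$$
\end{proof}

\subsection{Triangular monads}

\begin{definition}
Let $Z$ be a pospace with $G$-action. A monad on $\Sh(Z)$ is \emph{triangular} if it is augmented and the kernel of its augmentation ideal is extended by zero from $I(Z)$. We call $Z$ \emph{good} if $\oE(T)=0$ for every triangular monad $T$.
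\end{definition}

Let $a,b:I(Z)\to Z$ be the two projections, so that $a(l)<b(l)$. We make $I(Z)$ into a pospace by declaring
$$l<l'\iff b(l)\leq a(l').$$

\begin{lemma}\label{step}
If $I(Z)$ is covered by good invariant open subsets, then $Z$ is good.
\end{lemma}

\begin{proof}
Extension by zero identifies $\cN=\Sh(I(Z))^{hG}$ with a full subcategory of the equivariant endofunctors of $\Sh(Z)$. It is closed under colimits. It is closed under composition because $<$ is transitive. Hence triangular monads are closed under colimits of augmented monads, and include $\Free(M)$ for $M\in\cN$.

Call $M\in\cN$ a \emph{cell} if it is the extension by zero of an equivariant sheaf $\ell$ on a member $L$ of the cover. Then $M=UV$, where
$$V=\ell\otimes a^*(-):\Sh(Z)\to\Sh(L),\qquad U=b_!:\Sh(L)\to\Sh(Z).$$
Let $T$ be triangular with ideal $J$, and let $f:M\to J$ be any map. The kernel of $VTU$ is $(b\times a)^*T\otimes\mathrm{pr}_2^*\ell$. It vanishes outside the closed set $\{(l,l')\mid b(l)\leq a(l')\}=I(L)$. So the monad $T'$ of Lemma \ref{cell} is triangular on $L$. As $L$ is good, $\oE(T)\simeq\oE(T/f)$. The monad $T/f$ is again triangular, and $f$ becomes null in its ideal.

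The restrictions to the members of the cover are jointly conservative. So $\cN$ is generated by a set $\mathcal S$ of cells, which we take to be closed under shifts. Choose a regular cardinal $\kappa$ such that all members of $\mathcal S$ are $\kappa$-compact.

Define triangular monads $T_\lambda$ with ideals $J_\lambda$, for $\lambda\leq\kappa$, starting from $T_0=T$. To form $T_{\lambda+1}$, kill one after another all homotopy classes of maps $M\to J_\lambda$ with $M\in\mathcal S$. Take colimits at all limit stages. Then $\oE(T)\simeq\oE(T_\kappa)$. Every map from a member of $\mathcal S$ to $J_\kappa$ factors through an earlier $J_\lambda$, and is therefore null. Thus $J_\kappa=0$ and $\oE(T_\kappa)=0$.
\end{proof}

The next result takes the place of a semiorthogonal decomposition.

\begin{theorem}\label{triangular}
Let $W$ be a compact pospace with a wandering $G$-action. Then every invariant locally closed subspace of $W$ is good.
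\end{theorem}

\begin{proof}
In any pospace, write $z<_kz'$ if there is a sequence $z=z_0<\dots<z_k=z'$. For $l,l'\in I(Z)$ and $k\geq1$, the definition of the order on $I(Z)$ gives
\begin{equation}\label{steps}
\begin{gathered}
l<_kl'\ \Longrightarrow\ a(l)<_ka(l')\ \text{ and }\ a(l)<_{k+1}b(l'),\\
l<_{k+1}l'\ \Longrightarrow\ b(l)<_ka(l').
\end{gathered}
\end{equation}

A \emph{probe} is a $G$-pospace $Z$ together with a continuous equivariant map $c:Z\to N_m(W)$ that has the following property. For some $k\geq1$, the concatenation $c(z)c(z')$ is a chain whenever $z<_kz'$. Call an invariant open set $O\subset N_m(W)$ \emph{harmless} if $Z$ is good for every probe $(Z,c)$ with values in $O$. Let $\Theta_m$ be the complement of the union of all harmless sets.

\emph{Step 1: $\Theta$ is a family.} Let $u:N_m(W)\to N_r(W)$ delete and repeat entries. If $(Z,c)$ is a probe, then so is $(Z,uc)$. So preimages of harmless sets under $u$ are harmless, and $u(\Theta_m)\subset\Theta_r$.

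\emph{Step 2: if the image of a probe $(Z,c)$ misses $\Theta$, then $Z$ is good.} The sets $(ca)^{-1}(O)$, for $O$ harmless, cover $I(Z)$. By \eqref{steps}, the map $ca$ makes each of them a probe with values in $O$. So they are good, and Lemma \ref{step} applies.

\emph{Step 3: if an invariant open set $O$ meets $\Theta$, then so does $O*O$.} The set $O$ is not harmless. So there is a probe $(Z,c)$ with values in $O$, with constant $k$ say, such that $Z$ is not good. By Lemma \ref{step}, the iterate $I^k(Z)$ is not good either.

Consider $a^k,b^k:I^k(Z)\to Z$. By \eqref{steps} we have $a^k(l)<_kb^k(l)$ for all $l$, and $b^k(l)<_ka^k(l')$ whenever $l<_{2k}l'$. Hence
$$l\longmapsto c(a^k(l))\,c(b^k(l))$$
makes $I^k(Z)$ a probe with values in $O*O$. By Step 2 its image meets $\Theta$.

Since the action is wandering, Steps 1 and 3 show that $\Theta$ contains only constant chains. Let $Z\subset W$ be invariant and locally closed. The inclusion $I(Z)\to N_1(W)$ is a probe, with $k=1$, and it misses $\Theta$. So $I(Z)$ is good by Step 2, and $Z$ is good by Lemma \ref{step}.
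\end{proof}

\section{Algebraic $K$-theory of equivariant sheaves}

\subsection{The comparison theorem}

\begin{theorem}\label{main}
Let $X$ be a stably locally compact space with a wandering action of a discrete group $G$. For every $G$-category $\cC$ and every finitary localizing invariant $F$, the comparison map
$$F(\Sh_G(X,\cC))\to F(\Sh_G(X^{\patch},\cC))$$
is an equivalence. The hypothesis holds if $X$ has no $\ZZ$-chain, and if $G$ is finite.
\end{theorem}

\begin{proof}
A $\ZZ$-chain in $X^+$ cannot contain the greatest element. So the last sentence follows from Lemma \ref{criterion}.

Define $E$ by \eqref{defE}. Put $Y=(X^+)^{\patch}$ and $W=\Prob(Y)$. The action on $W$ is wandering by Proposition \ref{transfer}. Let $A$ be either $\emptyset$ or $Y$, and let $Z$ and $Q$ be as in Proposition \ref{quotient}, whose construction is equivariant. The product monad $\id\times Q$ is triangular, and its category of modules is $\Sh(Z)\times\Mod_Q(\Sh(Z))$. Theorem \ref{triangular} gives
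$$E(\Mod_Q(\Sh(Z)))\simeq\oE(\id\times Q)=0.$$
Therefore $E$ inverts the left and middle vertical functors in the following map of exact sequences:
\[\begin{tikzcd}
\cK_Y\ar[r]\ar[d]&\Sh(W^\downarrow)\ar[r]\ar[d]&\Sh(X^+)\ar[d]\\
\Sh(W\setminus Y)\ar[r]&\Sh(W)\ar[r]&\Sh(Y).
\end{tikzcd}\]
So it inverts the right one. Restriction to the closed point $\infty$ has kernel $\Sh(X)$ on $\Sh(X^+)$, and kernel $\Sh(X^{\patch})$ on $\Sh(Y)$. Hence $E$ also inverts $\Sh(X)\to\Sh(X^{\patch})$.
\end{proof}

\subsection{Topological Hochschild homology and sharpness}

For a $G$-category $\cA$, let $\THH(\cA;g)$ be the trace of $g\in G$ on $\cA$. It is multiplicative in tensor products and additive in exact sequences. There is a natural decomposition over conjugacy classes (see \cite{CCRY22})
\begin{equation}\label{conj}
\THH(\cA_{hG})\simeq\bigoplus_{[g]}\THH(\cA;g)_{hZ(g)},
\end{equation}
where $Z(g)$ is the centralizer. The assembly map $\THH(\cA)_{hG}\to\THH(\cA_{hG})$ is the inclusion of the summand for $g=1$.

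\begin{lemma}\label{fixed}
Let $g$ be an automorphism of a locally coherent space $X$ such that $x$ and $gx$ are comparable only when they are equal. Then restriction to the fixed points induces an equivalence $\THH(\Sh(X);g)\simeq\THH(\Sh(X^g))$.
\end{lemma}

\begin{proof}
The subspace $X^g$ is patch-closed. Let $\cK$ be the kernel of the restriction functor. We must show that $\THH(\cK;g)=0$.

A finite lattice $D_0\ni\emptyset$ of compact opens cuts its top element into strata $X_q$, indexed by a finite poset $P_0$. Let $U_q\in D_0$ be the smallest member containing $X_q$. By \cite[Section 4.1]{Leh25}, $\Sh(X)$ is the filtered colimit of the categories $\Fun(P_0^{op},\Sp)$. The representable presheaf $h_q$ maps to $\bS_{U_q}$, and the presheaf $s_q$ with value $\bS$ concentrated at $q$ maps to $\bS_{X_q}$.

Likewise $\cK$ is the colimit of the subcategories $\cK_0$ of presheaves that vanish at all strata meeting $X^g$. So $\THH(\cK;g)$ is the colimit of the spectra $\THH(\cK_0;M)$, where $M$ is the bimodule $\hom_{\Sh(X)}(-,g_*-)$.

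Fix $D_0$, and let $S$ be the union of the strata that miss $X^g$. For $x\in S$ we have $gx\not\leq x$, so $x\in V\setminus g^{-1}V$ for some compact open $V$. Finitely many of these sets cover the patch-compact set $S$. Adjoin the corresponding $V$ and $g^{-1}V$ to $D_0$, and let $P_1$ be the new poset. Every new stratum $X_q\subset S$ satisfies $U_q\cap gX_q=\emptyset$.

The functor $\cK_0\to\cK$ factors through the category $\cK'$ of presheaves on $P_1$ that vanish at all strata outside $S$. Let $i$ be the inclusion of the subposet of those strata. Evaluation at $q$ is corepresented on $\cK'$ by $h'_q=\cofib(i_!i^*h_q\to h_q)$, which is supported on $U_q$.

The identity of $\cK'$ has a finite filtration with quotients $\cF\mapsto\cF(q)\otimes s_q$, for $X_q\subset S$. Hence $\THH(\cK';M)$ has a finite filtration with quotients $\hom_{\Sh(X)}(h'_q,\bS_{gX_q})$. These vanish, since $\bS_{gX_q}$ is zero on $U_q$. So every term of the colimit maps to $\THH(\cK;g)$ by zero.
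\end{proof}

\begin{lemma}\label{obstruction}
Let $g$ be an automorphism of a locally coherent space $X$, and suppose that $x<gx$ for some point $x$. Then the comparison map for $G=\langle g\rangle\cong\ZZ$, $\cC=\Sp$ and $F=\THH$ is not surjective on $\pi_0$.
\end{lemma}

\begin{proof}
The patch closure $Z$ of the orbit of $x$ consists of the orbit, a fixed point $x_-$ below it, and possibly a fixed point $x_+$ above it. Let $Z_0$ be the open subspace of $Z$ formed by the orbit and $x_-$. Its nonempty compact opens form a copy of the poset $\ZZ$. So $\Sh(Z_0)=\Fun(\ZZ^{op},\Sp)$ and $\Sh(Z_0)_{hG}=\Mod(\bS[t])$, where $t$ corresponds to a generator of $G$. Restriction to $x_-$ induces the inclusion $\ZZ[t]\to\ZZ[t^{\pm1}]$ on $\pi_0\THH$. By localization, a class in $\pi_0\THH(\Sh(X)_{hG})$ that vanishes at $x_+$ restricts at $x_-$ to an element of $\ZZ[t]$. If $x_+$ is absent, this holds for every class.

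Choose a compact open $U$ that contains $x$ but not $gx$. It contains $x_-$ but not $x_+$. On $X^{\patch}$ there is a map from $\bS_U$ to any translate of it, given by the identity on the overlap. So the compact object of $\Sh(X^{\patch})_{hG}$ defined by $\bS_U$ has an endomorphism whose trace restricts to $t^{-1}$ at $x_-$ and to $0$ at $x_+$. This trace is not in the image of the comparison map.
\end{proof}

\begin{theorem}\label{thh}
Let $G$ act on a locally coherent space $X$. The comparison map for $\THH$ is an equivalence for every $G$-category $\cC$ if and only if every orbit is an antichain.
\end{theorem}

\begin{proof}
Suppose that the orbits are antichains. Apply Lemma \ref{fixed} to $X$ and to $X^{\patch}$, and Theorem \ref{lehner} to $X^g$. This shows that $\THH(\Sh(X);g)\to\THH(\Sh(X^{\patch});g)$ is an equivalence for all $g$. Now tensor with $\THH(\cC;g)$ and use \eqref{conj}.

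Conversely, suppose that $x<gx$. Let $\cC$ be induced from the trivial $\langle g\rangle$-category $\Sp$. The comparison map is then the one of Lemma \ref{obstruction}.
\end{proof}

\begin{corollary}\label{sharp}
For a stably locally compact space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has no $\ZZ$-chain.
\item The comparison map is an equivalence for every action of a discrete group on a patch-closed subspace of $X$, and all $\cC$ and $F$.
\item It is an equivalence for every action of $\ZZ$ on a patch-closed subspace of $X$, with $\cC=\Sp$ and $F=\THH$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) passes to subspaces, so it implies (2) by Theorem \ref{main}. Clearly (2) implies (3). The patch closure of a $\ZZ$-chain $(x_n)$ is obtained by adding its one or two limit points. It is locally coherent, and $x_n\mapsto x_{n+1}$ extends to an automorphism of it. So (3) implies (1) by Lemma \ref{obstruction}.
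\end{proof}

\subsection{Free actions}

We say that $G$ \emph{satisfies the Farrell--Jones conjecture for $F$} if the map
$$\colim_{G/H}F(\cA_{hH})\to F(\cA_{hG})$$
is an equivalence for every $G$-category $\cA$. Here the colimit runs over the orbits with virtually cyclic stabilizers. It suffices to check compactly generated $\cA$, because a dualizable category is functorially the kernel of a localization between compactly generated ones \cite{Efi24}. By Bunke--Kasprowski--Winges \cite{BKW21}, the conjecture holds for $F=K$ if $G$ is hyperbolic, CAT(0), virtually solvable or a subgroup of $GL_n(\mathbb Q)$, among other cases.

\begin{theorem}\label{formula}
Let $G$ act freely on a locally coherent space $X$ with lattice of compact opens $D$, and trivially on $\cC$. The assembly map
$$\cM(D)_{hG}\otimes F(\cC)\simeq F(\Sh(X,\cC))_{hG}\to F(\Sh_G(X,\cC))$$
is an equivalence in each of the following cases:
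\begin{enumerate}
\item $F=\THH$.
\item The action is wandering, and $G$ satisfies the Farrell--Jones conjecture for the finitary localizing invariant $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The source is identified by the naturality of Theorem \ref{lehner}.

(1) If $gx<x$, then $g^nx$ converges in the patch-compact set ${\downarrow}x$ to a fixed point of $g$. So the orbits of a free action are antichains. By Lemma \ref{fixed}, the summands of \eqref{conj} with $g\neq1$ vanish.

(2) By Theorem \ref{main} we may assume that $X$ is Hausdorff and totally disconnected. By the hypothesis on $G$, we may assume that $G$ is virtually cyclic. We absorb $\cC$ into $F$.

Let $N\subset G$ be a finite normal subgroup. Then $X$ is a filtered union of compact open $N$-spaces of the form $N\times X_0$. So assembly is an equivalence for $N$, and $\Sh(X)_{hN}\simeq\Sh(X/N)$. Passing to the action of $G/N$ on $X/N$, we are left with the groups $\ZZ$ and $D_\infty$.

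\emph{The group $\ZZ$.} We use the notation of Section 3 for the trivial group, with $E=F$. By Kirstein--Kremer \cite[Theorems A and B]{KK24}, the cofiber of the assembly map is the sum of the objects $\oE(\Free(g_*))$ over the two generators $g$ of $\ZZ$. Passing to a filtered colimit, we may assume that the translates of one compact open set $U_0$ cover $X$.

For $A\subset X$ locally closed, put $M_A=g_*(\bS_A\otimes-)$ and $n(A)=\oE(\Free(M_A))$. Let $B\subset A$ be relatively closed. Then $\Free(M_A)=\Free(M_{A\setminus B})/f$ for the boundary map $f:\Sigma^{-1}M_B\to M_{A\setminus B}$, whose source factors through $\Sh(B)$. Suppose that no orbit segment $x,gx,\dots,g^rx$ in $A$, with $r\geq1$, has both ends in $B$. Then $VTU=0$ in Lemma \ref{cell}, and so $n(A)\simeq n(A\setminus B)$.

Choose compact opens $U_0\supset U_1\supset\cdots$ such that
$$U_r\cap g^iU_r=\emptyset\quad(0<i\leq r),\qquad U_{r-1}\subset\bigcup_{|i|\leq r}g^iU_r.$$
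To do so, cover $U_{r-1}$ by finitely many compact open subsets, each disjoint from its first $r$ translates. From each in turn, select the points that are not within $r$ steps of a point already selected.

The closed set $B=\bigcap_rU_r$ meets each orbit at most once. So $n(X)\simeq n(X\setminus B)\simeq\colim n(A)$, where $A$ runs through the compact open subsets of $X\setminus B$. Such an $A$ misses some $U_r$, and is covered by finitely many translates of $U_r$. So the orbit segments in $A$ have bounded length. Removing $A\setminus g^{-1}A$ lowers this bound and does not change $n(A)$. Hence $n(A)=0$, and $n(X)=0$.

\emph{The group $D_\infty$.} It acts on $J=[-\infty,\infty]$. The constant sheaf functor and its left adjoint exhibit $\Sp$ as a retract of $\Sh(J)$ among $G$-categories. So it suffices to treat $\Sh(X)\otimes\Sh(J)$. The open edges, the vertices and the two ends of $J$ give a finite filtration of this category. The piece for the edges is induced from the trivial group. The other pieces are induced from $\Sh(X)$, regarded as a category with an action of a subgroup of order two or of $\ZZ$. Assembly is an equivalence for each piece by the previous cases.
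\end{proof}

\section{A free action for which the comparison fails}\label{seccounter}

\subsection{The space}

For $m\geq1$ let $A_m\subset\mathbb R/\ZZ$ be a union of $m$ open arcs around the points of $\frac1m\ZZ/\ZZ$, of total length $2^{-m-1}$. Choose $a_m\in\ell^1(\ZZ)$ whose Fourier transform is $1$ on $\frac1m\ZZ/\ZZ$ and $0$ outside $A_m$. Put
$$Z_m=\{f:\ZZ\to\mathbb C^4\mid |f(i)|=1\text{ for all }i,\ a_m*f=0\}.$$
This space is compact in the product topology and invariant under the shift $\sigma$. An $m$-periodic $f$ satisfies $a_m*f=f$, so $\sigma^m$ has no fixed point in $Z_m$. Choose a finite open cover $\mathcal U_m$ of $Z_m$ with $U\cap\sigma^mU=\emptyset$ for all $U\in\mathcal U_m$.

Let $P_m$ be the poset of nonempty subsets of $\mathcal U_m$, and define
$$X_m=\{x\in P_m^{\ZZ}\mid x_i\cap x_{i+m}=\emptyset\text{ for all }i\},\qquad X^{(j)}=\prod_{m\leq j}X_m,\qquad X=\prod_{m\geq1}X_m.$$
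These are patch-closed down-sets in products of finite posets, and we regard them as coherent spaces. The generator $g$ of $\ZZ$ acts by the shift. Since $g^m$ has no fixed point in $X_m$, the action on $X$ is free.

Let $\ZZ[\varepsilon]$ denote the dual numbers. The unit $1+\varepsilon t$ defines a class
$$\xi\in K_1(\ZZ[\varepsilon][t^{\pm1}])=K_1(\Sh_{\ZZ}(\mathrm{pt},D(\ZZ[\varepsilon]))).$$

\begin{theorem}\label{counter}
The pullback of $\xi$ to $K_1(\Sh_{\ZZ}(X,D(\ZZ[\varepsilon])))$ is nonzero, and the comparison map sends it to zero.
\end{theorem}

Theorem \ref{formula}(2) applies to $X^{\patch}$. So its conclusion fails for $X$, and the wandering hypothesis cannot be dropped there either.

For the rest of the section, fix $j\geq1$ and a prime $p>4j^2$, and put $k=\mathbb F_p$.

\subsection{Periodic points}

Let $Q$ be the finite poset of points of $X^{(j)}$ fixed by $g^p$. The cyclic group $C_p$ acts on it. The following is a Bourgin--Yang argument.

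\begin{lemma}\label{index}
The map $H^i(BC_p;k)\to H^i_{C_p}(|Q|;k)$ is injective for $i\leq p$.
\end{lemma}

\begin{proof}
Let $e$ generate $H^2(BC_p;k)$. Each class of odd degree has a nonzero multiple of a power of $e$ as its Bockstein, unless it is zero. So it suffices to show that $e^{(p+1)/2}$ is nonzero on $|Q|$.

Let $H$ be the space of $p$-periodic sequences in $\mathbb C^4$ whose frequencies avoid $A_1\cup\dots\cup A_j$. This union consists of at most $j^2$ arcs, of total length at most $1/2$. Hence
$$\dim_{\mathbb C}H\geq4(p/2-j^2)>p.$$
It follows that $e^p$ is nonzero on the sphere $S=\{f\in H\mid\sum_{i\in\ZZ/p}|f(i)|^2=p\}$.

Let $S_0\subset S$ be the set where all $|f(i)|$ equal $1$. The map $f\mapsto(|f(i)|^2-1)_i$ sends $S\setminus S_0$ equivariantly to the nonzero vectors of the reduced regular representation. These retract onto a free $C_p$-sphere of dimension $p-2$. So $e^{(p-1)/2}$ vanishes on $S\setminus S_0$.

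On the other hand, $S_0\subset Z_m$ for $m\leq j$. Let $\phi_m$ be a partition of unity subordinate to $\mathcal U_m$, viewed as a map from $Z_m$ to the simplex with vertex set $\mathcal U_m$. The poset $Q$ is the face poset of a subcomplex of a product of such simplices, and we identify this subcomplex with $|Q|$. By the choice of the covers,
$$f\mapsto(\phi_m(\sigma^if))_{m\leq j,\ i\in\ZZ/p}$$
is an equivariant map $S_0\to|Q|$. As $|Q|$ is a finite $C_p$-complex, the map extends to an invariant open neighbourhood of $S_0$. If $e^{(p+1)/2}$ vanished on $|Q|$, it would vanish on this neighbourhood. Then $e^p=e^{(p+1)/2}e^{(p-1)/2}$ would vanish on $S$, a contradiction.
\end{proof}

\subsection{Detection in negative cyclic homology}

For a coherent $\ZZ$-space $Y$, the Hochschild homology of $\Sh_{\ZZ}(Y,D(k))$ over $k$ splits over the elements of $\ZZ$ as in \eqref{conj}. The splitting is compatible with the circle action. Let $\HH^{(p)}(Y)$ be the summand for $g^p$. Its underlying complex is $\HH(\Sh(Y,D(k));g^p)_{h\ZZ}$. Put
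$$\Phi(Y)=\HH^{(p)}(Y)^{hS^1}.$$

\begin{lemma}\label{detect}
The map $\Phi(\mathrm{pt})\to\Phi(X^{(j)})$ is injective on $\pi_i$ for $i\geq1-p$.
\end{lemma}

\begin{proof}
We have $\Sh_{\ZZ}(\ZZ/p,D(k))\simeq D(k[u^{\pm1}])$ with $u=t^p$. So $\HH^{(p)}(\ZZ/p)$ is spanned by $u$ and $du$, with $Bu=du$. Thus $\Phi(\ZZ/p)\simeq k[1]$, and the translation action of $C_p$ on it is necessarily trivial. The map $\HH^{(p)}(\mathrm{pt})\to\HH^{(p)}(\ZZ/p)^{hC_p}$ is obtained by applying the finite colimit $(-)_{h\ZZ}$ to $k\simeq(k^{\ZZ/p})^{hC_p}$. So it is an equivalence, and $\Phi(\mathrm{pt})\simeq C^*(BC_p;k)[1]$.

For $q\in Q$ consider the coherent space
$$Y_q=\{(c,x)\in\ZZ/p\times X^{(j)}\mid x\leq g^cq\},\qquad g(c,x)=(c+1,gx).$$
We have inclusions $Y_q\subset Y_{q'}$ for $q\leq q'$, and isomorphisms $Y_q\to Y_{gq}$ given by $(c,x)\mapsto(c-1,x)$. They form a diagram of $\ZZ$-spaces indexed by the category $Q_{hC_p}$. The two projections give a commutative square
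\[\begin{tikzcd}
\Phi(\mathrm{pt})\ar[r]\ar[d]&\lim_{(Q_{hC_p})^{op}}\Phi(\ZZ/p)\ar[d]\\
\Phi(X^{(j)})\ar[r]&\lim_{(Q_{hC_p})^{op}}\Phi(Y_q).
\end{tikzcd}\]
The top map is $C^*(BC_p;k)[1]\to C^*_{C_p}(|Q|;k)[1]$. By Lemma \ref{index} it is injective on $\pi_i$ for $i\geq1-p$. It remains to show that the right map is an equivalence. For this it suffices that the unit map
$$k\to\HH(\Sh({\downarrow}q,D(k));g^p)$$
be an equivalence for each $q\in Q$.

As $X^{(j)}$ is a down-set in a product, ${\downarrow}q$ has the form $P^{\ZZ}$, where $P$ is a finite poset with a greatest element $\top$, and $g^p$ acts by the shift. Pass to the colimit over finite sets of coordinates. This identifies $\Sh(P^{\ZZ})$ with presheaves on the poset of sequences that equal $\top$ in all but finitely many places. The Hochschild complex is then the chain complex of the twisted cyclic nerve, whose simplices are the chains $x_0\leq\dots\leq x_r\leq g^px_0$. A sequence in this poset that is comparable with its shift is constantly $\top$. So the nerve is a point, corresponding to the constant sheaf.
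\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Partition $X^{\patch}$ into finitely many clopen sets, each disjoint from its translate under $g$, and let $e_s$ be the corresponding idempotents. Then
$$1+\varepsilon t=\prod_s(1+\varepsilon te_s),\qquad te_s=(1-e_s)te_s.$$
So each factor is unipotent triangular for the decomposition $1=e_s+(1-e_s)$. Hence $\xi$ vanishes on $X^{\patch}$.

Since $\Sh(X)=\colim_j\Sh(X^{(j)})$ and $K$ is finitary, it remains to show that $\xi$ is nonzero on each $X^{(j)}$. With $p$ as above, we reduce modulo $p$ and apply the Chern character $K\to\HH(-/k)^{hS^1}$ \cite{McC94}.

The part of weight $p$ in $\varepsilon$ of the normalized Hochschild complex of $k[\varepsilon]$ has the basis $\varepsilon^{\otimes p}$, $1\otimes\varepsilon^{\otimes p}$. On it $b=0$ because $p$ is odd, and $B=0$ because $p=0$ in $k$. So this part is $k[p-1]\oplus k[p]$ with the trivial circle action. Use the K\"unneth formula and project to weight $p$ in both $\varepsilon$ and $t$. We obtain a map, natural in $Y$,
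$$\chi_Y:K_1(\Sh_{\ZZ}(Y,D(\ZZ[\varepsilon])))\to\pi_{2-p}\Phi(Y)\oplus\pi_{1-p}\Phi(Y).$$

The Chern character of a unit $v$ is represented, up to sign, by the normalized cycle $\sum_{r\geq0}(-1)^rr!\,(v^{-1}\otimes v)^{\otimes(r+1)}$; see \cite[Section 8.4]{Lod98}. For $v=1+\varepsilon t$ this is
$$\sum_{r\geq0}r!\,(1-\varepsilon t)\otimes(\varepsilon t)^{\otimes(2r+1)}.$$
Its component of weight $p$ is $\big(\tfrac{p-1}2\big)!\cdot1\otimes(\varepsilon t)^{\otimes p}$. Setting $t=1$ sends this to a nonzero element of the weight $p$ complex above, where $b=B=0$. So $\chi_{\mathrm{pt}}(\xi)\neq0$. By Lemma \ref{detect}, $\chi_{X^{(j)}}(\xi)\neq0$ as well.
\end{proof}

\section{Applications}

\subsection{Spectra of rings}

A poset that satisfies either chain condition has no $\ZZ$-chain. Theorem \ref{main} therefore gives the following.

\begin{corollary}
Let $R$ be a commutative ring whose prime ideals satisfy the ascending or the descending chain condition. For instance, $R$ may be noetherian or of finite Krull dimension. For every group $G$ acting on $X=\mathrm{Spec}\,R$ by homeomorphisms, every $G$-category $\cC$ and every finitary localizing invariant $F$, we have
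$$F(\Sh_G(X,\cC))\simeq F(\Sh_G(X^{\patch},\cC)).$$
\end{corollary}

\subsection{Scissors congruence of polytopes}

Let $X$ be euclidean, spherical or hyperbolic space of dimension $n\geq1$, and let $G$ be a group of isometries, with the discrete topology. Let $X_{\mathrm{Poly}}$ be the Stone dual of the lattice $D(X)$ of $n$-dimensional polytopes. It is a Hausdorff space, so every action on it is wandering.

In \cite[Section 7.1]{Leh25}, Zakharevich's scissors congruence spectrum $K^{sci}(X,G)$ is identified with $\THH(\Sh(X_{\mathrm{Poly}}))_{hG}\simeq\cM(D(X))_{hG}$. That identification rests on theorems of Malkiewich--Zakharevich and of Bohmann--Gerhardt--Malkiewich--Merling--Zakharevich. We can now answer the question, raised there, of how this spectrum is related to equivariant sheaves.

\begin{corollary}
For every $X$ and $G$ as above,
$$\THH(\Sh_G(X_{\mathrm{Poly}},\Sp))\simeq K^{sci}(X,G).$$
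If $G$ satisfies the Farrell--Jones conjecture for $F$ and acts trivially on $\cC$, then
$$F(\Sh_G(X_{\mathrm{Poly}},\cC))\simeq K^{sci}(X,G)\otimes F(\cC).$$
For $F=K$ this applies, for example, to every group of isometries of the euclidean plane.
\end{corollary}

\begin{proof}
By Theorem \ref{formula}, it suffices to show that $G$ acts freely. A point of $X_{\mathrm{Poly}}$ is a prime filter of polytopes. By compactness and subdivision, its members have a unique common point $x\in X$. For each hyperplane through $x$, exactly one of the two closed half-spaces contains a member of the filter. This defines a total order on the real vector space $T_x^*X$.

An isometry that fixes the filter fixes $x$, and acts on $T_x^*X$ by an orthogonal map that preserves the order. The closure of the positive cone is a half-space, so this map fixes the unit normal of that half-space. By induction on the dimension it is the identity. Hence so is the isometry.

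The last sentence of the corollary holds because the isometry group of the plane is solvable.
\end{proof}

\end{document}
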